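\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Obtaining the conformally flat metrics of maximal Karlhede order in higher dimensions, using conformal Killing vectors.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract.}

By studying the orders of vanishing of the divergences of conformal Killing vectors, we show that the Karlhede algorithm terminates by derivative order $2n-4$ for every conformally flat spacetime of dimension $n\ge7$, whatever its Ricci tensor. This bound is sharp. It is attained within an explicit class of metrics with a negative cosmological constant and spinning null radiation, and for $n\ge8$ we find all the metrics which attain it. We also count the Killing vectors of this class. Its four-dimensional non-spinning members are the metrics of Edgar and Machado Ramos, whose classification is recovered as a special case.

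\medskip
{\bf PACS numbers:} 0420, 0450, 0240

\section{Introduction}

\subsection{Conformally flat spacetimes and the Karlhede algorithm}

The Karlhede algorithm \cite{karl} examines the Riemann tensor and its first $j$ covariant derivatives. It records the number $t_j$ of functionally independent invariants and the dimension $s_j$ of the isotropy group. The {\it order} $q$ of a spacetime is the first $j\ge1$ at which neither number changes.

Edgar and Machado Ramos \cite{er1} constructed a class of four-dimensional conformally flat pure radiation metrics with a negative cosmological constant. They found that $q=4$, $3$ or $2$, with three, four or five Killing vectors respectively. Further pure radiation metrics were integrated in \cite{er2}. Podolsk\'y and Prikryl \cite{pp} placed all of these in the family of \cite{orr}, and identified those of \cite{er1} as the conformally flat Siklos metrics. Their symmetries were analysed further in \cite{ebr}.

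One motive for this work was the search for spacetimes of high order. Karlhede's general bound is $q\le n+s_0+1$. The sharp bounds over all spacetimes are $5$ for $n=3$ \cite{mw} and $7$ for $n=4$ \cite{mp}, and for four-dimensional type O spacetimes the bound $6$ is quoted in \cite{mp}. The algorithm has been applied in higher dimensions \cite{mcf}, but we know of no published sharp bound there for conformally flat spacetimes. For these Karlhede's bound is quadratic in $n$, since pure radiation has $s_0=(n-1)(n-2)/2$.

In this paper we drop the restriction to four dimensions and every assumption on the Ricci tensor. We prove that {\it for $n\ge7$ the largest order of a conformally flat spacetime is exactly $2n-4$}. For $n\ge8$ every metric of this order has the form
\begin{equation}\label{metric}
ds^2=\frac{dX\cdot dX-2\,du\,dv}{\bigl(a(u)\cdot X+c(u)\bigr)^2},\qquad X\in\mathbb R^{n-2},\quad |a|=\hbox{constant}\ne0 ,
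\end{equation}
and we determine precisely which $a$ and $c$ occur. The metrics of \cite{er1} are those with $n=4$ and $a$ constant. When $a$ rotates, the source is spinning null radiation of the kind considered for anti-de Sitter gyratons in \cite{fz}.

\subsection{The counting procedure}

A conformally flat spacetime has the full algebra of local conformal Killing vectors. We use it to realise Nomizu's filtration of Killing generators \cite{nom}, so that $q+1$ becomes the largest order to which a non-zero divergence of such a vector can vanish. We then exploit three facts:

$\bullet$ the leading Taylor terms of the divergences are closed under differentiation, like the fundamental forms of projective differential geometry \cite{gh};

$\bullet$ these terms have degree at most two along any non-degenerate multiple eigenspace of the Ricci tensor;

$\bullet$ if the Ricci tensor has a Jordan block, then null rotation isotropy can survive to fourth order only when there is a null Killing vector.

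The first two facts limit the delay caused by isotropy other than null rotations, and the third controls the null rotations.

Metrics are smooth, with signature $(-+\dots+)$ and $n\ge4$. As usual, $q$ is defined on the open dense set where the ranks in the algorithm are locally constant, and it is locally constant there. We may therefore work near a generic point $p$, and assume that the Segre type and all the dimensions introduced below are constant near $p$.

\section{The light cone formalism}

We summarise the standard facts that we need \cite{brink}, \cite{beg}. The Riemann tensor of a conformally flat metric is determined by the Schouten tensor
$$P=\frac1{n-2}\Bigl({\rm Ric}-\frac{\rm Scal}{2(n-1)}\,g\Bigr),$$
and $\nabla P$ is totally symmetric. We also regard $P$ as an endomorphism of the tangent space $T$. Locally
\begin{equation}\label{psi}
g=\psi^{-2}(dX\cdot dX-2\,du\,dv),\qquad P=\psi^{-1}\partial^2\psi-\tfrac12|\partial\psi|^2g ,
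\end{equation}
where the Hessian and the norm are the flat ones.

Let $V=\mathbb R^{2,n}$ have coordinates $(\zeta^0,\zeta^1,Z,\zeta_1,\zeta_0)$ and quadratic form $Z\cdot Z-2\zeta^0\zeta_0-2\zeta^1\zeta_1$. Then
\begin{equation}\label{x}
x=\psi^{-1}\bigl(1,\ u,\ X,\ v,\ \tfrac12X\cdot X-uv\bigr)
\end{equation}
embeds the spacetime isometrically in the light cone of $V$. Write $\hat Y=dx(Y)$ for $Y\in T$. Let $y$ be the null vector with $\ip xy=1$ which is orthogonal to every $\hat Y$. Then
\begin{equation}\label{gauss}
\partial_Y\hat z=\widehat{\nabla_Yz}-P(Y,z)\,x-g(Y,z)\,y,\qquad \partial_Yy=\widehat{PY}.
\end{equation}

Each $A\in so(V)$ defines a conformal Killing vector $\xi_A$ and a function $\sigma_A$ by
$$Ax=\hat\xi_A+\sigma_Ax,\qquad \sigma_A=\ip{Ax}y .$$
They satisfy
\begin{equation}\label{lie}
\mathcal L_{\xi_A}g=-2\sigma_Ag,\qquad \mathcal L_{\xi_A}P=\nabla d\sigma_A,\qquad \sigma_{[A,B]}=\xi_B\sigma_A-\xi_A\sigma_B .
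\end{equation}
Bivectors, in $V$ or in $T$, act by $(e\wedge f)h=\ip fh\,e-\ip eh\,f$.

The stabiliser in $so(V)$ of the totally null plane $\Pi=\{\zeta^0=\zeta^1=0,\ Z=0\}$ corresponds to the vectors
\begin{align}
\xi={}&\chi\,\partial_u+\bigl((\tfrac12\chi'+\delta)X+RX+b_0+ub_1\bigr)\cdot\partial_X\nonumber\\
&+\bigl(2\delta v+\tfrac14\chi''X\cdot X+b_1\cdot X+\beta\bigr)\partial_v .\label{parab}
\end{align}
Here $\chi(u)$ is a polynomial of degree at most two, $R$ is a constant skew matrix, and $b_0,b_1,\delta,\beta$ are constants. For these vectors
\begin{equation}\label{sigmap}
\sigma=\psi^{-1}\xi\psi-\tfrac12\chi'-\delta .
\end{equation}
The vector $\partial_v$ corresponds to $\Lambda^2\Pi$.

\section{The equations}

\subsection{Orders of vanishing}

Let $A\mapsto f_A$ be a linear map from a finite-dimensional space $\mathcal V$ to smooth scalar or vector valued functions. Let $\mathcal V_d(p)$ consist of those $A$ for which $f_A$ has order at least $d$ at $p$, meaning that its derivatives of order less than $d$ vanish there. The {\it leading form} of $A\in\mathcal V_d$ is the Taylor term of degree $d$, which is a homogeneous polynomial on $T$, possibly zero.

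Let $A(p)$ be a section of $\mathcal V_d$. Differentiating the Taylor expansion of $f_{A(p)}$ about $p$ with respect to $p$ gives
\begin{equation}\label{closure}
\partial_YA\in\mathcal V_{d-1},\qquad {\rm lead}(\partial_YA)=-\partial_Y\,{\rm lead}(A).
\end{equation}
So the leading forms are closed under differentiation. Moreover, if $\mathcal V_d=\mathcal V_{d+1}$, then this subspace is closed under differentiation. It is therefore constant, and its functions vanish identically near $p$. Hence only finitely many $\mathcal V_d$ need be considered, and we have the

\smallskip
{\it No-gap property. The orders of those $f_A$ which do not vanish identically near $p$ fill an interval $0,1,\dots,r$. In particular, $r$ is less than the dimension of the space of germs of the $f_A$ at $p$.}

\subsection{Rearranging the Karlhede algorithm}

We apply this to $A\mapsto\sigma_A$, and put
$$\fk_j=\{A\in so(V):\ \sigma_A\hbox{ has order at least }j+3\hbox{ at }p\}.$$
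Let $F_j\cong\fk_j/\fk_{j+1}$ be the space of leading forms, which have degree $j+3$. For $j\ge-1$ put
$$D_j=\{\xi_A(p):A\in\fk_j\},\qquad \fh_j=\{A\in\fk_j:\xi_A(p)=0\}.$$
A subscript $\infty$ denotes the stable value. Thus $\fk_\infty$ is the algebra of Killing vectors.

An orthonormal frame $e_a$ of $T$ gives a frame $(x,\hat e_a,y)$ of $V$. By (\ref{gauss}), $A\in\fk_{-1}$ exactly when $Ax=\hat\xi_A$ and $Ay=\widehat{P\xi_A}$ at $p$. These $A$ are precisely the velocities of such frames. So $\fk_{-1}$ is the tangent space of the frame bundle, and $\fh_{-1}=so(T)$.

The derivative along $A\in\fk_{-1}$ of the frame components of $\nabla^jP$ is $\mathcal L_{\xi_A}\nabla^jP$ at $p$. By (\ref{lie}), this equals $\nabla^{j+2}\sigma_A$ plus terms linear in lower derivatives of $\sigma_A$. By induction, $\fk_j$ is the kernel of the differential of the components of $P,\dots,\nabla^jP$. Therefore $\fh_j$ is the isotropy algebra at order $j$, and
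$$\dim\fh_j=s_j,\qquad \dim D_j=n-t_j\qquad(t_{-1}=0).$$

We call the passage from $\fk_j$ to $\fk_{j+1}$ {\it step $j$}. Apart from the trivial case $q=1$, there is a last step $J\ge0$ with $\fk_J\ne\fk_{J+1}$, and
\begin{equation}\label{q}
q=J+2=r-1 ,
\end{equation}
where $r$ is the largest order of a non-zero $\sigma_A$.

\subsection{Isotropy and leading forms}

In Lorentzian signature, $P$ is either diagonalisable over $\mathbb C$, with at most one simple pair of non-real eigenvalues, or has just one non-trivial Jordan block, of size two or three \cite{oneill}. Let $E_\alpha\subset T$ be its real eigenspaces. In each case the normal form gives
\begin{equation}\label{h0}
\fh_0=\textstyle\bigoplus_\alpha\Lambda^2E_\alpha .
\end{equation}
Only an eigenspace belonging to a Jordan block is degenerate. For $j\ge0$ we shall use the following four properties.

\smallskip
(i) {\it The leading form of $A\in\fh_j$ vanishes on the kernel of $A$ in $T$.}

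Indeed, its value at $Y$ is a multiple of $(\mathcal L_{\xi_A}\nabla^{j+1}P)(Y,\dots,Y)$. This is a sum of terms $\nabla^{j+1}P(Y,\dots,AY,\dots,Y)$.

\smallskip
(ii) {\it If $A\in\fh_j$ then $AT\subset D_{j-1}$} (compare \cite{mac}).

Extend $A$ to a section of $\fh_j$ and differentiate $Ax=0$. This gives $(\partial_YA)x=-A\hat Y$, and $\partial_YA\in\fk_{j-1}$ by (\ref{closure}). The same equation shows that $\partial_YA\in\fh_{j-1}$ whenever $AY=0$.

\smallskip
(iii) $[\fh_j,\fk_{j-1}]\subset\fk_{j-1}$.

This follows from the last equation of (\ref{lie}), since a vector field which vanishes at $p$ does not lower orders.

\smallskip
(iv) {\it Let $U\subset E_\alpha$ be non-degenerate, with $\dim U\ge2$. Then each $f\in F_j$ has degree at most two in the component $Y_U$ of $Y$ along $U$, and its quadratic part is $g(Y_U,Y_U)$ times a polynomial on $U^\perp$.}

The distribution $E_\alpha$ is the kernel of $P-\lambda_\alpha g$, so $\mathcal L_\xi(P-\lambda_\alpha g)$ vanishes on $E_\alpha\times E_\alpha$. By (\ref{lie}), $\nabla d\sigma_A$ is then proportional to $g$ on $E_\alpha$ at all points near $p$. Taking the lowest Taylor terms gives $\partial_a\partial_bf=\kappa\,g_{ab}$ for indices along $U$, where $\kappa$ is a polynomial. The expression $g_{ab}\,\partial_c\kappa$ is totally symmetric and $\dim U\ge2$, so $\partial_c\kappa=0$.

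\section{The counting procedure: the generic case}

\subsection{Steps which produce no new invariant}\label{pure}

Call step $j$, with $0\le j\le J$, {\it pure} if $D_j=D_{j+1}$. At a pure step $\fk_j=\fk_{j+1}+\fh_j$.

Choose a subspace $\fc$ with $\fh_j=\fh_{j+1}+\fc$. By (\ref{h0}), the span $\fc T$ of the images of its elements is a sum of $k$ non-zero subspaces $\Sigma_\alpha\subset E_\alpha$, and $\fc\subset\bigoplus\Lambda^2\Sigma_\alpha$. Each $\Sigma_\alpha$ has dimension at least two, so $s=\dim\fc T$ satisfies $s\ge2k$. Call $\fc$ {\it admissible} if each $\Sigma_\alpha$ lies in a non-degenerate subspace $U_\alpha\subset E_\alpha$.

We claim that {\it if step $j$ is pure and $\fc$ is admissible, then}
\begin{equation}\label{key}
J\le j+s-2 .
\end{equation}

Put $U=\bigoplus U_\alpha$, so that $T=U\oplus U^\perp$. Since the step is pure, $F_j$ consists of the leading forms of $\fc$. These vanish on $U^\perp$ by (i), and $\dim F_j\le\dim\fc$.

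Take $f\ne0$ in $F_J$, and let $e$ be its degree in the $U$ variables. By (iv), $e\le2k\le s$. Suppose that $J\ge j+e$. We could then differentiate $f$ suitably, $e$ times along $U$ and $J-j-e$ times along $U^\perp$, to obtain a non-zero element of $F_j$ independent of the $U$ variables. Such an element does not vanish on $U^\perp$. Hence $J\le j+e-1$.

So (\ref{key}) can fail only if $e=2k=s$ and $J=j+e-1$. In that case each $\Sigma_\alpha$ is a plane, so $\dim F_j\le\dim\fc\le k$. On the other hand, by (iv), the part of $f$ of degree $e$ in $U$ is
$$f_0\,\textstyle\prod_\alpha g(Y_{U_\alpha},Y_{U_\alpha}),$$
where $f_0\ne0$ is a polynomial on $U^\perp$. Differentiating $e-1$ times along $U$, we obtain for every linear form $L$ on $U$ an element of $F_j$ equal to $Lf_0$ plus a polynomial on $U^\perp$. So $\dim F_j\ge\dim U\ge2k$. This contradiction proves (\ref{key}).

\subsection{Counting the steps}\label{counting}

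Suppose that $i\ge0$ and $\epsilon\in\{0,1\}$ satisfy two conditions:

$\bullet$ $\dim D_\infty\ge\epsilon$;

$\bullet$ each pure step $j\ge i$ has an admissible $\fc$ with $s+\epsilon\le\dim D_{j-1}$.

If none of the steps $i,\dots,J$ is pure, then each of them lowers $\dim D_j$. Hence $J-i+1\le n-t_i-\epsilon$.

Otherwise let $j\ge i$ be the first pure step. By (\ref{key}), $J\le j-2-\epsilon+\dim D_{j-1}$. If $j>i$, then $\dim D_{j-1}\le n-t_i-(j-1-i)$, and we get the same inequality as before. If $j=i$, then $\dim D_{j-1}=n-t_{i-1}$. In all cases, by (\ref{q}),
\begin{equation}\label{count}
q\le n+1+i-\epsilon-\min(t_i,\ t_{i-1}+1).
\end{equation}

When $P$ has no Jordan block we may take $\fc=\fh_j$ and $U_\alpha=E_\alpha$. By (ii) the conditions hold with $i=\epsilon=0$, so that
\begin{equation}\label{diag}
q\le n+1\qquad\hbox{if $P$ is diagonalisable over $\mathbb C$.}
\end{equation}

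\section{The counting procedure: extending to a Jordan block}

\subsection{Preliminaries}

Now let $P$ have a Jordan block with eigenvalue $\lambda$, and put $S=P-\lambda g$. On the generalised eigenspace of $\lambda$, the last non-zero power of $S$ is $\pm\,l\otimes l$. This defines a null eigenvector $l$ algebraically in terms of $P$, up to sign. There is a vector $Y_0$ with $SY_0=l$. It has $g(l,Y_0)=\pm1$ for a block of size two, and $g(l,Y_0)=0$ for a block of size three.

Let $\fn_j$ consist of the null rotations $l\wedge w$ which lie in $\fh_j$. For these $Sw=0$, by (\ref{h0}).

The algebra $\fh_j$ belongs to an algebraic subgroup of the Euclidean group fixing $l$, and $\fn_j$ belongs to its unipotent radical. An algebraic group is the semidirect product of its unipotent radical and a reductive subgroup \cite{mostow}. Here the reductive subgroup embeds in $O(n-2)$, so it is compact, and its identity component fixes a timelike vector. Thus $\fh_j=\fn_j\oplus\fc$ with $\fc T$ spacelike.

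If $\fn_j=\fn_\infty$, this $\fc$ is admissible, and $l\notin\fc T$. By (ii) we conclude that {\it (\ref{count}) holds whenever $\fn_i=\fn_\infty$. We may always take $\epsilon=0$, and we may take $\epsilon=1$ if there is a Killing vector along $l$.}

In particular, $q\le n+3$ if $\fn_2=0$. From now on we assume that $\fn_2\ne0$.

\subsection{Constructing a null curve}

Let $A=l\wedge w\in\fn_1$, with $w$ a unit vector. Choose a null vector $N\perp w$ with $g(l,N)=1$, and let $z$ denote any vector orthogonal to $l$ and $w$. Then $AN=-w$, $Aw=l$ and $Az=0$.

The tensor $\nabla l$ is determined by $P$ and $\nabla P$, so it is invariant under $A$. This means that $\nabla_{AY}l=g(w,\nabla_Yl)\,l$. Taking $Y=z$ and $Y=N$ gives
\begin{equation}\label{first}
g(w,\nabla_zl)=0,\qquad \nabla_wl\parallel l .
\end{equation}
The invariance of $\nabla P$, evaluated on $(N,N,N)$ and $(N,N,z)$, gives $\nabla P(N,w,Y)=0$ for all $Y\perp w$. Extend $w$ so that $Sw=0$, and choose $Y_0\perp w$. Then
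$$g(\nabla_Nw,l)=g(S\nabla_Nw,Y_0)=-\nabla P(N,w,Y_0)=0 .$$
Together with (\ref{first}), this shows that
\begin{equation}\label{wperp}
g(w,\nabla_Yl)=0\qquad\hbox{for all $Y\in T$ and all $l\wedge w\in\fn_1$.}
\end{equation}

Now let $A$ be a section of $\fn_2$. By (ii) and (\ref{gauss}), the element $\partial_zA=\nabla_zl\wedge w+l\wedge\nabla_zw$ lies in $\fh_1$. So does $[A,\partial_zA]=\nabla_zl\wedge l$. Applying (\ref{wperp}) to this null rotation gives $g(\nabla_zl,\nabla_zl)=0$, so $\nabla_zl\parallel l$.

Thus $\nabla_Yl\parallel l$ for all $Y\perp l$. It follows that $l^\perp$ is tangent to hypersurfaces $u=$ constant. By (\ref{gauss}) the direction of $\hat l$ is constant on each of them, and so
$$\hat l=\rho\,K(u)$$
for a function $\rho\ne0$ and a curve $K$ in the light cone of $V$. We put
$$I=y-\lambda x,\qquad x_i=\ip x{K^{(i)}},\qquad I_i=\ip I{K^{(i)}},$$
where $K^{(i)}$ is the $i$th derivative. Differentiating $\ip xK=\ip yK=0$ gives
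\begin{equation}\label{basic}
g(l,\cdot)=-\rho x_1\,du,\qquad x_1\ne0,\qquad x_0=I_0=I_1=0 .
\end{equation}
By (\ref{gauss}) and (\ref{wperp}) we also have $\ip{\hat w}{K'}=0$.

\subsection{Using the commutator}

Let $\nu\le\infty$ be the least index for which $I_\nu$ does not vanish identically. If $\nu$ is finite we may assume that $I_\nu(p)\ne0$. Put $B(u)=K\wedge K'$. For $i\ge2$,
$$B^{(i)}=K\wedge K^{(i+1)}+(i-1)K'\wedge K^{(i)}+\dots ,$$
where the omitted terms involve only $K'',\dots,K^{(i-1)}$. Hence $\ip{B^{(i)}x}y=\ip{B^{(i)}x}I$ vanishes for $i<\nu$, and equals $-(\nu-1)x_1I_\nu$ for $i=\nu$. Let $u_0=u(p)$. Expanding $B(u_0)$ and $B'(u_0)$ about $u$, in powers of $u_0-u$, we find that
\begin{equation}\label{orders}
\sigma_{(K\wedge K')(u_0)}\hbox{ has order }\nu,\qquad \sigma_{(K\wedge K'')(u_0)}\hbox{ has order }\nu-1\quad\hbox{at }p .
\end{equation}

Suppose that $\fn_j\ne0$, with $j\ge2$, and take a section $A=K\wedge\hat w$ with $w$ a unit vector. Its derivative along a vector with $du=1$ is $A'=K'\wedge\hat w+K\wedge\hat w'$, which lies in $\fk_{j-1}$. Now $A$ annihilates $K$, $K'$ and $\hat w'$, while $A\hat w=K$. So $[A,A']=K'\wedge K$, and this lies in $\fk_{j-1}$ by (iii). By (\ref{orders}),
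\begin{equation}\label{nu}
\fn_j\ne0\quad\Longrightarrow\quad\nu\ge j+2\qquad(j\ge2).
\end{equation}
In particular $\nu\ge4$.

From (\ref{gauss}), and by differentiating $I_i=0$, we have
\begin{equation}\label{dI}
\partial_YI=\widehat{SY}-(Y\lambda)\,x,\qquad \ip{dI}{K^{(i)}}=-I_{i+1}\,du\quad(i<\nu).
\end{equation}
The case $i=1$ shows that $Y\lambda=0$ whenever $SY$ is a multiple of $l$. So $\partial_{Y_0}I=\rho K$, and (\ref{basic}) and (\ref{dI}) give
\begin{equation}\label{KK}
\rho^2x_1\ip K{K^{(i)}}=g(l,Y_0)\,I_{i+1}\qquad(i<\nu).
\end{equation}

Taking $i=2$ shows that $K'$ is null. Thus $K$ and $K'$ span a totally null plane, and $K''$ is orthogonal to it. In signature $(2,n)$ this leaves two possibilities: either $K''$ is spacelike, or it lies in that plane. The second is the special case treated in section \ref{special}.

\subsection{Finding two invariants when $K''$ is spacelike}

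Scale $K$ so that $\ip{K''}{K''}=1$. Then
$$\ip K{K'''}=0,\qquad\ip{K'}{K'''}=-1,\qquad \ip K{K^{(4)}}=1 .$$
By (\ref{KK}), $\nu$ is $4$ or $5$. So $\fn_4=0$ by (\ref{nu}).

The span $W$ of $K,\dots,K^{(4)}$ is non-degenerate and contains a totally null plane. Hence $W^\perp$ is positive definite. Let $\pi$ be the orthogonal projection onto $W^\perp$, and put
$$Q=\ip{\pi x}{\pi x}.$$
Since $x\perp K$, the value of $Q$ depends only on $x$ and on $W\cap K^\perp$, which is the span of $K,\dots,K'''$. This is also the span of the derivatives of $\hat l$ up to third order. So $Q$ is an invariant of order at most three.

\smallskip
{\it The invariant $Q$ is not constant.} Suppose that it is. Then $\pi x$ is orthogonal to $\hat Y$ for all $Y\perp l$, and so it is a combination of $x$, $I$ and $K$. Pairing with $K'$ and with $x$ shows that
$$\pi x=QI+hK$$
for some function $h$. Take $l\wedge w\in\fn_2$ with $w$ a unit vector. Differentiating along $w$ and pairing with $\hat w$ gives
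$$\ip{\pi\hat w}{\pi\hat w}=Q\,S(w,w)=0 .$$
So $\hat w\in W$. As $\hat w$ is a unit vector orthogonal to $K$ and $K'$, the bivector $K\wedge\hat w$ is $\pm K\wedge K''$ plus a multiple of $K\wedge K'$. By (\ref{orders}), its function $\sigma$ has order $\nu-1\le4$. This contradicts $K\wedge\hat w\in\fk_2$.

Therefore $t_3\ge1$. If $\fn_3=0$, then (\ref{count}) with $i=3$ gives $q\le n+3$.

\smallskip
{\it If $\fn_3\ne0$ there is a second invariant.} By (\ref{basic}), the second derivative of $\hat l$ along $N$ is $K''/(\rho x_1^2)$ modulo $K$ and $K'$. So $H=\rho^2x_1^4$, the reciprocal of its squared length, is an invariant of order at most two. Here $\nu=5$ by (\ref{nu}). Equation (\ref{KK}) with $i=4$ then forces $g(l,Y_0)=\pm1$, and
$$H=|I_5\,x_1^3| .$$

The vector $K'''-(x_3/x_1)K'$ is orthogonal to $x$, $I$ and $K$. It therefore equals $\hat Y_1$ for some $Y_1\perp l$. By (\ref{dI}), $S(Y_1,Y)=\ip{\hat Y_1}{\partial_YI}=0$ for all $Y$. Hence $Y_1\lambda=0$ and $\partial_{Y_1}I=0$. So
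$$Y_1I_5=0,\qquad Y_1x_1=-1,\qquad Y_1Q=2\ip{\pi x}{\hat Y_1}=0 .$$
Thus $Y_1H\ne0=Y_1Q$, and $H$ and $Q$ are functionally independent. Therefore $t_3\ge2$, and (\ref{count}) with $i=4$ again gives $q\le n+3$.

\section{The counting procedure: the special case leading to the extremal metrics}\label{special}

\subsection{Completing the bound}

In this section $n\ge5$. It remains to treat the case where $K''$ lies in the plane of $K$ and $K'$. This plane is then constant. Since $\ip{Bx}y=0$ at every point, its bivector gives a Killing vector, which points along $l$. After a transformation in $O(2,n)$ we may suppose that the plane is $\Pi$ and that $x$ is given by (\ref{x}). The Killing vector is then $\partial_v$, and so
$$\psi=\psi(u,X).$$

An element $K\wedge\hat w$ of $\fn_1$ has $\hat w\perp\Pi$. Modulo $\partial_v$, it therefore corresponds to
$$\xi=(u-u_0)\,b\cdot\partial_X+(b\cdot X)\,\partial_v,\qquad \sigma=(u-u_0)\,\psi^{-1}\,b\cdot\partial_X\psi ,$$
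for some $b\in\mathbb R^{n-2}$. The functions $b\cdot\partial_X\psi$ form a space of dimension at most $n-2$. By the no-gap property, $\sigma$ vanishes identically if its order is at least $n-1$. Hence $\fn_{n-4}=\fn_\infty$, and (\ref{count}) with $i=n-4$ and $\epsilon=1$ gives $q\le2n-4$.

All the cases have now been covered, and we have
\begin{equation}\label{bound}
q\le\max(n+3,\ 2n-4)\qquad(n\ge5).
\end{equation}

\subsection{Constructing the metric in the case of equality}

Let $n\ge8$ and $q=2n-4$. Then $q>n+3$, so we are in the special case. By (\ref{count}) we must have $\fn_{n-5}\ne\fn_{n-4}$ and $t_{n-4}=0$.

Put $G=\partial_X\psi$. The first condition says that some $b\cdot G$ has order exactly $n-3$. By the no-gap property, the $n-2$ components of $G$ are linearly independent on every open set near $p$. Moreover, for each of the orders $0,\dots,n-3$ there is just one independent leading form. In particular, $G$ and its first derivatives span only a plane at each point.

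The second condition implies that the eigenvalues of $P$ are constant. By (\ref{psi}) they are $\lambda=-\frac12|G|^2$ and $\lambda+\psi\kappa_\alpha$, where $\kappa_\alpha$ are the eigenvalues of $\partial_X^2\psi$. So $|G|$ is constant, and the values of $G$ trace a curve on a sphere. No arc of this curve lies in a proper linear subspace.

Suppose that $\partial_X^2\psi\ne0$, and fix $u$. The level sets of $\psi$ in $\mathbb R^{n-2}$ then have constant principal curvatures, exactly one of which is non-zero. By Segre's theorem \cite{segre}, a Euclidean hypersurface with constant principal curvatures is part of a hyperplane, a sphere or a spherical cylinder. So the level sets are parts of cylinders $S^1\times\mathbb R^{n-4}$. Their normals $G$ trace an arc in a two-dimensional subspace, which is impossible.

Hence $\psi=a(u)\cdot X+c(u)$ with $|a|$ constant, and the metric is (\ref{metric}).

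\section{Karlhede classification}

We now classify the metrics (\ref{metric}), for any $n\ge4$. From (\ref{psi}),
$$P=-\tfrac12|a|^2g+\psi^{-1}\bigl(2\,du\;a'\cdot dX+(a''\cdot X+c'')\,du^2\bigr).$$
We exclude anti-de Sitter space, for which $a'=0$ and $c''=0$. Then $P$ has a Jordan block, and $l\parallel\partial_v$. Let $m$ be the dimension of the span of the vectors $a(u)$, for $u$ near $u_0$. Pure radiation is the case $m=1$.

The plane $\Pi$ is spanned by $\hat l$ and its first derivatives. Its position relative to the frame $(x,\hat e_a,y)$ is therefore determined by $P$ and $\nabla P$. Since $\Pi$ is constant, every element of $\fk_1$ preserves it, and so has the form (\ref{parab}). For the vectors (\ref{parab}), equation (\ref{sigmap}) becomes
$$\psi\sigma=\Gamma(u)\cdot X+\Omega(u),$$
where
\begin{equation}\label{GO}
\Gamma=\chi a'-Ra,\qquad \Omega=\chi c'-(\tfrac12\chi'+\delta)c+a\cdot(b_0+ub_1).
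\end{equation}
Among the vectors with $\Gamma\equiv0$, let $\gamma$ be the dimension of the space of polynomials $\chi$ which occur, and let $\omega$ be the dimension of the space of functions $\Omega$. Then $\omega\le2m+1+\gamma$.

\smallskip
{\it No non-zero $\Gamma$ has order $m+2$ or more.} If $m=1$ this is clear, because $\Gamma$ is constant; in this case $\gamma=3$. If $m\ge2$ we may assume that $a'\ne0$, and we have
$$\Gamma'\cdot a'=|a'|\,(\chi|a'|)' .$$
Suppose that $\Gamma$ has order at least $m+1$ and that $\chi(u_0)=0$. Then $\chi$ has order at least three, and so it vanishes. The components of $\Gamma=-Ra$ now lie in a space of dimension $m$, so they vanish by the no-gap property. Thus $\gamma\le1$, and the $\Gamma$ of order at least $m+1$ form a space of dimension at most one. The no-gap property then gives the assertion.

\smallskip
It follows that a function $\sigma_A$ of order at least $m+3$ comes from a vector (\ref{parab}) with $\Gamma\equiv0$. The corresponding functions $\Omega$ depend on one variable, so the non-zero ones have orders exactly $0,\dots,\omega-1$. By (\ref{q}),
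\begin{equation}\label{order}
\omega-2\le q\le\max(\omega-2,\ m+1).
\end{equation}
The Killing vectors are the vectors (\ref{parab}) with $\Gamma\equiv\Omega\equiv0$. Counting parameters, their number is
\begin{equation}\label{killing}
2n-2+\tfrac12(n-2-m)(n-3-m)+\gamma-\omega .
\end{equation}

\smallskip
{\it Pure radiation.} When $m=1$, the functions $\Omega$ include $1$ and $u$, and
$$\Omega''=\chi c'''+(\tfrac32\chi'-\delta)c'' .$$
These second derivatives are not all constant multiples of $c''$. For if they were, $\chi=1$ and $\chi=u$ would force $c'''=0$, and $\chi=u^2$ would then give $3uc''$. So $\omega$ is $6$, $5$ or $4$. These values occur for $c=\cosh u$, $e^u$ and $u^2$ respectively. By (\ref{order}), $q=4$, $3$ or $2$ in every dimension. For $n=4$, formula (\ref{killing}) gives three, four or five Killing vectors.

This is the result of \cite{er1}. Indeed, by \cite{pp} the metrics of that paper are constant multiples of
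$$\frac{d\mathrm x^2+d\mathrm y^2-2\,du\,dv+\bigl(f_1(\mathrm x^2+\mathrm y^2)+f_2\mathrm x+f_3\mathrm y+f_4\bigr)du^2}{\mathrm x^2},$$
where the $f_i$ are functions of $u$. The numerator is a conformally flat plane wave. The usual change to Rosen coordinates has $\mathrm x=h(u)X_1+\mathrm x_0(u)$, with $h''=f_1h$. After reparametrising $u$, it turns the numerator into $h^2(dX\cdot dX-2\,du\,dv)$. This gives (\ref{metric}) with $a$ constant.

\smallskip
{\it Maximal order.} Let $n\ge5$. Since $m+1\le n-1<2n-4$, the inequalities (\ref{order}) show that $q=2n-4$ exactly when $\omega=2n-2$. This holds if and only if

(a) $\chi a'=Ra$ for some constant skew matrix $R$ and some non-zero polynomial $\chi$ of degree at most two, and

(b) the $2n-2$ functions $a_1,\dots,a_{n-2}$, $ua_1,\dots,ua_{n-2}$, $c$ and $\chi c'-\frac12\chi'c$ are linearly independent.

By (\ref{killing}), $\partial_v$ is then the only Killing vector. Both conditions hold, with $\chi=1$, for
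\begin{equation}\label{example}
a=(\cos u,\ \sin u,\ \cos2u,\ \sin2u,\ \dots),\qquad c=\cosh u ,
\end{equation}
where the last component of $a$ is taken to be $1$ if $n$ is odd.

\medskip
Collecting our results, we have proved the following.

\medskip
{\bf Theorem.} {\it Consider a conformally flat spacetime of dimension $n\ge5$, with arbitrary Ricci tensor, near a generic point.}

$\bullet$ {\it Its Karlhede order satisfies $q\le\max(n+3,\,2n-4)$. If the Ricci tensor is diagonalisable over $\mathbb C$, then $q\le n+1$. If $q>n+3$, then there is a null Killing vector.}

$\bullet$ {\it The metric (\ref{metric}) with (\ref{example}) has $q=2n-4$. Hence for $n\ge7$ the bound $q\le2n-4$ is sharp.}

$\bullet$ {\it For $n\ge8$, we have $q=2n-4$ if and only if the metric is (\ref{metric}) with (a) and (b) satisfied. Each such metric has exactly one Killing vector.}

\section{Summary and Discussion}

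We have found the sharp Karlhede bound for all conformally flat spacetimes of dimension at least seven, and all the extremal metrics from dimension eight onwards. Although no field equations were imposed, the extremal metrics have a negative cosmological constant and a null source, and they belong to the same family (\ref{metric}) as the metrics of \cite{er1}.

The calculation also explains why the order is high. The translations $b_0$, the null rotations $b_1$, the dilation $\delta$ and one motion in $u$ are all tested by the single function $\Omega(u)$, so each differentiation can remove only one of these parameters. For pure radiation the components of $b_0$ and $b_1$ orthogonal to $a$ are true symmetries, and the order stays at four or less. When $a$ rotates through all the transverse directions, the parameters have to be removed one at a time.

We have not settled the lowest dimensions. Our results place the largest order between $6$ and $8$ for $n=5$, and between $8$ and $9$ for $n=6$. We claim no new general bound for $n=4$, and for $n=7$ we have not shown that the extremal metrics above are the only ones. To close the gaps for $n=5$, $6$ and $7$ it would be enough to lower the bound $n+3$ of section 5 to $n+1$.

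\begin{thebibliography}{99}
\bibitem{karl} A. Karlhede, {\it Gen. Rel. Grav.} {\bf 12}, 693 (1980).
\bibitem{er1} S. B. Edgar and M. P. Machado Ramos, {\it Gen. Rel. Grav.} {\bf 39}, 539 (2007); gr-qc/0604103.
\bibitem{er2} S. B. Edgar and M. P. Machado Ramos, {\it Gen. Rel. Grav.} {\bf 39}, 1749 (2007); gr-qc/0702135.
\bibitem{pp} J. Podolsk\'y and O. Prikryl, On conformally flat and type N pure radiation metrics, arXiv:0812.4944.
\bibitem{orr} I. Ozsv\'ath, I. Robinson and K. R\'ozga, {\it J. Math. Phys.} {\bf 26}, 1755 (1985).
\bibitem{ebr} S. B. Edgar, M. Bradley and M. P. Machado Ramos, Symmetry analysis of radiative spacetimes with a null isotropy using GHP formalism, arXiv:1406.7864.
\bibitem{mw} R. Milson and L. Wylleman, Three-dimensional spacetimes of maximal order, arXiv:1210.6920.
\bibitem{mp} R. Milson and N. Pelavas, {\it Class. Quantum Grav.} {\bf 25}, 012001 (2008); The curvature homogeneity bound for Lorentzian four-manifolds, arXiv:0711.3851.
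\bibitem{mcf} D. D. McNutt, A. A. Coley and A. Forget, The Cartan algorithm in five dimensions, arXiv:1704.03061.
\bibitem{fz} V. P. Frolov and A. Zelnikov, Relativistic gyratons in asymptotically AdS spacetime, hep-th/0509044.
\bibitem{nom} K. Nomizu, {\it Ann. Math.} {\bf 72}, 105 (1960).
\bibitem{gh} P. Griffiths and J. Harris, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 12}, 355 (1979).
\bibitem{brink} H. W. Brinkmann, {\it Proc. Nat. Acad. Sci. USA} {\bf 9}, 1 (1923).
\bibitem{beg} T. N. Bailey, M. G. Eastwood and A. R. Gover, {\it Rocky Mountain J. Math.} {\bf 24}, 1191 (1994).
\bibitem{oneill} B. O'Neill, {\it Semi-Riemannian Geometry} (Academic Press, 1983), chapter 9.
\bibitem{mac} M. A. H. MacCallum, Spacetimes with continuous linear isotropies I: spatial rotations, arXiv:2104.11297.
\bibitem{mostow} G. D. Mostow, {\it Amer. J. Math.} {\bf 78}, 200 (1956).
\bibitem{segre} B. Segre, {\it Atti Accad. Naz. Lincei Rend.} {\bf 27}, 203 (1938).
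\end{thebibliography}

\end{document}
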